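\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hol}{hol}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Un}{\mathrm{U}(n)}
\newcommand{\SUn}{\mathrm{SU}(n)}
\newcommand{\un}{\mathfrak{u}(n)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ob}{\overline}
\newcommand{\Zflat}{Z^{\mathrm{flat}}}
\newcommand{\Ass}{\mathcal A^{\mathrm{ss}}}

\title[Admissible lattice gauge fields on surfaces]
{Admissible Lattice Gauge Fields on Surfaces and Almost Commuting Unitary Matrices}
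\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homotopy type of the space of admissible lattice gauge fields on a closed oriented surface, for every lattice and every compact connected gauge group. The space of almost commuting pairs of unitary matrices is a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1982 L\"uscher \cite{L82} showed that a lattice gauge field has a well defined topological charge once its plaquette variables are required to be close to the identity. Such fields are now called admissible. For his construction of abelian chiral gauge theories he determined the space of admissible $\mathrm U(1)$ fields: each component is the product of a torus and a contractible space \cite{L99}. The same question arises for non-abelian groups, since the obstructions to the construction depend on the topology of this space \cite{L00}. Adams \cite{Adams} used index theory to find non-contractible spheres in the space of gauge orbits on fine lattices. To our knowledge, the problem of finding the homotopy type for a non-abelian group has remained open in every dimension greater than one.

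The smallest case of the problem has a separate history. On a torus with one plaquette, an admissible $\Un$ field is a pair of unitary matrices with $\|XY-YX\|<\delta$. Voiculescu \cite{Voi} showed that such a pair need not be close to a commuting pair, and the obstruction was identified as a winding number \cite{Kaz,EL}. Gong and Lin \cite{GL} and Eilers, Loring and Pedersen \cite{ELP} proved that there is no other obstruction. Homotopies between almost commuting pairs were constructed in \cite{BEEK}, at the cost of enlarging $\delta$. In the limit $n\to\infty$, $\delta\to0$ the problem is governed by $K$-homology \cite{DL}. None of these results describes the space for given $n$ and $\delta$.

Here we solve the problem in dimension two. The answer is expressed through holomorphic bundles: bounding the plaquette variables has the same effect, up to homotopy, as bounding the Harder--Narasimhan slopes. The method is special to surfaces, and we make no claim about dimensions three and four.

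We use two substantial results from the literature, namely the convergence of the Yang--Mills flow on a surface and the Atiyah--Bott stratification of the space of connections. They are stated as Theorems \ref{flow} and \ref{strata}. The other main arguments need only parallel transport and the maximum principle.

Let $\Sigma$ be a closed connected oriented surface of genus $g$, with a fixed complex structure. A \emph{lattice} is a finite graph $\Gamma\subset\Sigma$ whose complementary regions, the \emph{faces}, are open discs. Write $V$ and $E$ for its sets of vertices and edges. Let $G\subset\Un$ be a closed connected subgroup with Lie algebra $\g$. After the edges have been oriented, a \emph{field} is an element $U\in G^E$. We write $U_f$ for its holonomy around the face $f$, starting from a chosen corner.

Choose a \emph{tolerance} $\theta_f\in(0,\frac12]$ for each face, and put
$$\delta_f:=2\sin(\pi\theta_f),\qquad \theta:=\sum_f\theta_f .$$
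The field $U$ is \emph{admissible} if for every $f$
$$\|U_f-1\|<\delta_f\quad\mbox{and}\quad \log U_f\in\g .$$
The second condition is automatic for $G=\Un$, and for any $G$ when the tolerances are small. Let $Z$ be the space of admissible fields. An admissible field determines a principal $G$-bundle on $\Sigma$ (see \S\ref{assoc}), and we let $Z_P\subset Z$ be the set of fields whose bundle is isomorphic to $P$. For $G=\Un$ we write $Z_d$, where $d=\frac1{2\pi i}\sum_f\tr\log U_f$ is the degree.

Let $\cA$ be the space of smooth connections on $P$, let $\cG$ be the gauge group, and let $\cG_V$ be the subgroup which acts trivially over $V$. A connection $A$ makes $P\times_G\CC^n$ a holomorphic vector bundle. Let $m(A)$ be the largest absolute value of its Harder--Narasimhan slopes, and set
$$\cA^\theta:=\{A\in\cA\mid m(A)<\theta\}.$$

We prove the following.
\begin{enumerate}
\item There is a $G^V$-equivariant map $Z_P\to\cA^\theta/\cG_V$ which is a weak homotopy equivalence (Theorem \ref{main}).
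\item Every non-empty $Z_P$ is connected. We find the exact connectivity of the map from $Z_P$ to the continuum configuration space $\cA/\cG_V$. It grows at least linearly with $\theta$ (Theorem \ref{range}).
\item For $G=\Un$, $n\ge2$ and $g\ge1$, the space $Z_d$ is non-empty exactly when $|d|<n\theta$. The connectivity in (2) is then $2c-1$, where
$$c=\min_{1\le r<n}\bigl(n\lceil r\theta\rceil-r|d|+(g-1)r(n-r)\bigr).$$
The equivariant cohomology of $Z_d$ is torsion-free, and we give its Poincar\'e series (\S\ref{unitary}).
\item In the situation of (3), the flat fields are a deformation retract of $Z_0$ if and only if $\theta\le1/\lfloor n/2\rfloor$ (Theorem \ref{retract}).
\item The commuting approximants of \cite{GL,ELP} cannot be chosen continuously, with bounds independent of $n$, in such a way that commuting pairs are left fixed (Theorem \ref{nocont}).
\end{enumerate}

For $G=\mathrm U(1)$, result (1) recovers the description in \cite{L99}. For $g\ge1$ and $G$ simply connected or unitary, the connectedness in (2) also follows from the connectedness of the fibres of group-valued moment maps \cite{AMM}. For very small $\theta$ the space $Z$ retracts onto the flat fields, and (1)--(3) reduce to known results on flat connections \cite{AB,Das,Rade,Ramras}. For $\mathrm{SU}(2)$ on the torus with one plaquette, a retraction as in (4) was constructed in \cite{HJSX}. Related spaces, in which the logarithm of a boundary holonomy serves as a moment map, were studied by Jeffrey \cite{Jef} and Woodward \cite{Woo}. Apart from these cases, we believe the results to be new.

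The paper is organized as follows. In \S\ref{fields} we pass between fields and connections. In \S\ref{straight} we show that $Z_P$ has the homotopy type of a space of connections defined by an integral bound on the curvature over each face. In \S\ref{grad} we use the gradient flow of the Yang--Mills functional to compare a pointwise bound on the curvature with the bound on the slopes, and we deduce (1). Results (2) and (3) are proved in \S\ref{sectors}, and results (4) and (5) in \S\ref{flat}.

Notation: $\|\cdot\|$ is always the operator norm, and $\log$ is the principal logarithm. Thus $\|U_f-1\|<\delta_f$ means that $\|\log U_f\|<2\pi\theta_f$. If $F=\Phi\,dx\wedge dy$, then $\|F\|$ is the density $\|\Phi\|\,dx\,dy$. For a $\cG_V$-invariant subset $\cX\subset\cA$ we abbreviate $\cX/\cG_V$ to $\ob\cX$. A map is $k$-connected if it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$.

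\section{Fields and connections}\label{fields}

\subsection{Preliminaries}

The length of a smooth path $\gamma$ in $G$ is $\int\|\gamma'\|$.

\begin{lemma}\label{short}
Let $\gamma:[0,1]\to G$ be a smooth path of length $L<\pi$ with $\gamma(0)=1$. Then $-1$ is not an eigenvalue of $\gamma(1)$, and
$$\log\gamma(1)\in\g,\qquad \|\log\gamma(1)\|\le L .$$
\end{lemma}

\begin{proof}
Let $v$ be a unit eigenvector of $\gamma(1)$ with eigenvalue $e^{i\phi}$, where $|\phi|\le\pi$. The path $\gamma(s)v$ in the unit sphere has length at most $L$, and its endpoints are at spherical distance $|\phi|$. Hence $|\phi|\le L$. The same argument applies to each $\gamma(s)$, so $\log\gamma(s)$ is defined and continuous in $s$.

The set of $s$ with $\log\gamma(s)\in\g$ is closed and contains $0$. The exponential map embeds the ball $\|\xi\|<\pi$ of $\un$ in $\Un$. It therefore maps the intersection of this ball with $\g$ onto an open subset of $G$. So the set in question is also open, and it contains $1$.
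\end{proof}

We may assume that the edges of $\Gamma$ are smooth, and that they are straight rays in a chart around each vertex. Give $\cA$ the $C^\infty$ topology, and fix a frame of $P$ at each vertex. Parallel transport along the edges defines a continuous map
$$\hol:\ob\cA\to G^E .$$
In a local frame, parallel transport for $d+A$ along a curve $c$ solves $\gamma'=-A(\dot c)\gamma$, and gauge transformations act by $h\cdot A=hAh^{-1}-dh\,h^{-1}$.

\begin{lemma}\label{collapse}
There are a neighbourhood $N$ of $\Gamma$ and a homotopy $A\mapsto A_s$, $s\in[0,1]$, of self-maps of $\ob\cA$ with the following properties. It starts at the identity, it preserves $\hol$ and each integral $\int_f\|F_A\|$, and every $A_1$ is flat on $N$.
\end{lemma}

\begin{proof}
Let $r':\Sigma\to\Sigma$ be a smooth map which collapses a small disc around each vertex to the vertex. We take it to be radial and monotone in the chosen charts, and equal to the identity outside them.

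Choose disjoint thin rectangles along the edges, avoiding the vertices, with their ends inside the collapsed discs. Give each rectangle coordinates $(p,q)$ in which the edge is $q=0$. Let $r''$ be the identity outside the rectangles, and let $r''(p,q):=(p,\kappa_p(q))$ inside. Here $\kappa_p(q)$ is smooth in both variables, odd and non-decreasing in $q$, and equal to $q$ near the boundary of the rectangle. We require it to vanish for small $q$, except on end pieces of the rectangle lying inside the collapsed discs. Then $r'\circ r''$ maps a neighbourhood $N$ of $\Gamma$ into $\Gamma$.

Join $r'$ and $r''$ to the identity by linear interpolation in these coordinates, and let $r_s$ be the composite. Each $r_s$ fixes the vertices and maps each edge monotonically onto itself. For $s<1$ it is a diffeomorphism preserving each face. Identify $r_s^*P$ with $P$ by parallel transport of a fixed connection along the paths $s\mapsto r_s(x)$, and set $A_s:=r_s^*A$. This takes $\cG_V$-orbits into $\cG_V$-orbits and preserves $\hol$. The integrals are preserved for $s<1$ by a change of variables, and for $s=1$ by continuity. Finally, $A_1$ is flat on $N$ because $r_1$ has rank at most one there.
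\end{proof}

\subsection{Axial gauge}\label{axial}

Identify each open face $f$ with $\RR^2$, preserving orientation, in such a way that $f\setminus N$ lies in the square $Q_f:=[0,1]^2$. Call a connection \emph{localized} if its curvature vanishes outside these squares. Fix a path $\tau_f$ in $f$ from the chosen corner to the point $(-1,-1)$, avoiding $[0,2]\times[0,1]$.

Let $A$ be localized. Transport the frame at the corner along $\tau_f$, then along the line $x=-1$, and then along all horizontal lines. We call the result the \emph{axial frame} of $A$ on $f$. In this frame
$$A=a(x,y)\,dy,\qquad F_A=\Phi_f\,dx\wedge dy,\qquad a(x,y)=\int_0^x\Phi_f(x',y)\,dx' .$$
Define $u:\RR\to\g$ and $\gamma:\RR\to G$ by
\begin{equation}\label{path}
u(y):=\int_0^1\Phi_f(x,y)\,dx,\qquad \gamma'=-u\gamma,\qquad \gamma(0)=1 .
\end{equation}
The path $\gamma$ is constant for $y\le0$ and for $y\ge1$. The holonomy around the boundary of $[-1,2]^2$ is $\gamma(1)$. This loop, based at the corner by means of $\tau_f$, is homotopic to the boundary of $f$ in the region where $A$ is flat. Hence, for $U=\hol(A)$,
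\begin{equation}\label{length}
\gamma(1)=U_f,\qquad \mathrm{length}(\gamma)=\int\|u\|\le\int_f\|F_A\| .
\end{equation}

\begin{lemma}\label{determined}
A $G$-bundle with frames at the vertices and a localized connection is determined up to isomorphism by the field $\hol(A)$ and the functions $\Phi_f$.
\end{lemma}

\begin{proof}
Take two such objects with the same data. The complement of the squares retracts onto $\Gamma$. Both connections are flat there and have the same holonomy, so over this set there is an isomorphism preserving the connections and the frames. Over each face there is an isomorphism which matches the axial frames, and it preserves the connections too. The two isomorphisms agree at $(-1,-1)$ and are parallel, so they agree on the connected set $f\setminus Q_f$.
\end{proof}

\subsection{The connection associated with a field}\label{assoc}

Fix a smooth function $b\ge0$ on $\RR$, supported in $[0,1]$ and of integral $1$. Put $B(x):=\int_0^xb$.

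Let $U\in Z$ and $\xi_f:=\log U_f$. Over the complement of the squares, take the flat $G$-bundle, framed at the vertices, whose holonomy is $U$. Over the face $f$, take the trivial bundle with the connection
$$-B(x)\,b(y)\,\xi_f\,dy .$$
This connection is flat outside $Q_f$. Its path \eqref{path} is $\exp(B(y)\xi_f)$, which ends at $U_f$. We can therefore glue the two bundles over $f\setminus Q_f$, using the parallel isomorphism that matches the standard frame at $(-1,-1)$ with the frame transported along $\tau_f$. We obtain a framed bundle $P(U)$ with a localized connection $A(U)$ such that
\begin{equation}\label{standard}
\hol(A(U))=U,\qquad \Phi_f=-b(x)\,b(y)\,\xi_f .
\end{equation}

The set $Z$ is open in $G^E$, and the bundles $P(U)$ form a smooth bundle over $Z\times\Sigma$. If $O\subset Z$ is a ball, its restriction to $O\times\Sigma$ is pulled back from a bundle $P$ on $\Sigma$. Since $G$ is connected, the identification can be chosen to respect the frames. It follows that $Z_P$ is open and closed in $Z$, and that $U\mapsto A(U)$ defines a continuous map
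$$\sigma:Z_P\to\ob\cA .$$
The map $\sigma$ is equivariant for $G^V=\cG/\cG_V$. Note also that $\sigma(U)$ does not depend on the tolerances.

We will need to spread the curvature more evenly over the faces. A \emph{profile} is a collection $\beta=(\beta_f)$, where $\beta_f$ is a non-negative $2$-form of integral $1$ with compact support in $f$. Choose compactly supported $1$-forms $\eta_f$ on the faces with $d\eta_f=\beta_f-b(x)b(y)\,dx\wedge dy$. In the axial frames of $A(U)$, set
$$\sigma_\beta(U):=A(U)-\sum_f\xi_f\eta_f .$$
This connection has curvature $-\xi_f\beta_f$ on $f$. Interpolating linearly between two choices of the forms $\eta_f$ interpolates linearly between the profiles. The map $\sigma$ is the case $\eta_f=0$.

\section{Retraction onto the lattice fields}\label{straight}

Set
$$\cB:=\Bigl\{A\in\cA\Bigm|\int_f\|F_A\|<2\pi\theta_f\ \mbox{ for every face }f\Bigr\}.$$
Every $\sigma_\beta$ takes values in $\ob\cB$, and all these maps are homotopic in $\ob\cB$.

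\begin{theorem}\label{straighten}
The map $\hol$ sends $\ob\cB$ into $Z_P$. It is a homotopy inverse of $\sigma:Z_P\to\ob\cB$.
\end{theorem}

\begin{proof}
We know that $\hol\circ\,\sigma$ is the identity. We deform the identity of $\ob\cB$ to $\sigma\circ\hol$, keeping $\hol$ fixed throughout.

\medskip\noindent{\em Step 1: Localization.}
Apply the homotopy of Lemma \ref{collapse}, which preserves $\ob\cB$. The resulting connection $A$ is localized. By \eqref{length}, the path $\gamma$ of the face $f$ has length less than $2\pi\theta_f\le\pi$. Lemma \ref{short} now shows that $U=\hol(A)$ is admissible.

The remaining steps take place in each face separately.

\medskip\noindent{\em Step 2: Averaging in $x$.}
In the axial frame, replace $a$ by
$$(1-s)\,a(x,y)+s\,B(x)u(y),\qquad s\in[0,1].$$
This changes nothing outside $Q_f$. The curvature becomes $(1-s)\Phi_f+s\,b(x)u(y)$. By \eqref{length} and the triangle inequality, the integral of its norm is at most the original one. At the end of this step $A=B(x)u(y)\,dy$.

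\medskip\noindent{\em Step 3: Realizing a deformation of the path.}
Let $\gamma_s(y)$ be a smooth family of paths in $G$ with $\gamma_0=\gamma$. Suppose that $\gamma_s(y)=1$ for $y\le0$, that $\gamma_s(y)=U_f$ for $y\ge1$, and that each $\gamma_s$ has length less than $2\pi\theta_f$. Put
$$u_s:=-\gamma_s'\gamma_s^{-1},\qquad h_s(x,y):=\gamma_0(y)\,\gamma_{sB(x-1)}(y)^{-1},$$
and define, in the axial frame of $A$,
$$A_s:=h_s\cdot\bigl(B(x)u_s(y)\,dy\bigr).$$
We have $h_s=1$ if $x\le1$ or $y\notin(0,1)$. For $x\ge2$ we have
$$A_s=(\gamma_0\gamma_s^{-1})\cdot(\gamma_s\cdot0)=\gamma_0\cdot0=A .$$
So $A_s$ agrees with $A$ outside $[0,2]\times[0,1]$, and it defines a connection on $P$, with $A_0=A$. This connection is localized, and in its own axial frame it equals $B(x)u_s(y)\,dy$. In particular $\int_f\|F_{A_s}\|$ is the length of $\gamma_s$. Hence $A_s\in\cB$.

\medskip\noindent{\em Step 4: Straightening the path.}
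We apply Step 3 to three families in succession. The first is the monotone reparametrization
$$\gamma\bigl((1-s)y+sB(2y-1)\bigr),$$
which does not change the length. The second is
$$
y\longmapsto
\begin{cases}
\exp\bigl(B(2y)\log\gamma(s)\bigr)&y\le\frac12,\\
\gamma\bigl(s+(1-s)B(2y-1)\bigr)&y\ge\frac12 .
\end{cases}
$$
By Lemma \ref{short}, $\log\gamma(s)$ is a smooth function of $s$ with values in $\g$. Both expressions equal $\gamma(s)$ to infinite order at $y=\frac12$, so the family is smooth. The same lemma bounds the length of its members:
$$\|\log\gamma(s)\|+\mathrm{length}\bigl(\gamma|_{[s,1]}\bigr)\le\mathrm{length}(\gamma).$$
The second family ends at $\exp(B(2y)\xi_f)$. The third is
$$\exp\bigl(((1-s)B(2y)+sB(y))\,\xi_f\bigr),$$
whose members have length $\|\xi_f\|$.

\medskip
Steps 2--4 depend continuously on $A$ and commute with $\cG_V$, so they define a homotopy on $\ob\cB$. The final connection satisfies \eqref{standard}. By Lemma \ref{determined}, we have $P(U)\cong P$, and the class of the final connection is $\sigma(U)$.
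\end{proof}

\section{Gradient flow}\label{grad}

Choose a conformal metric on $\Sigma$ in which each face $f$ has area $\theta_f$. The total area is then $\theta$. Set
$$\cC:=\bigl\{A\in\cA\bigm|\sup\nolimits_\Sigma\|{*F_A}\|<2\pi\bigr\}.$$
This is an open subset of $\cA$.

\begin{lemma}\label{inclusions}
$\cC\subset\cB\subset\cA^\theta$.
\end{lemma}

\begin{proof}
The first inclusion follows from the choice of areas. Let $S$ be a holomorphic subbundle of $P\times_G\CC^n$, with orthogonal projection $p$. The second fundamental form contributes a non-positive term to the Chern--Weil formula for $S$, so
$$\deg S\le\frac1{2\pi}\int_\Sigma\tr(p\,iF_A)\le\frac{\rk S}{2\pi}\int_\Sigma\|F_A\| .$$
For $A\in\cB$, this shows that the largest slope is less than $\theta$. The same argument for the dual bundle shows that the smallest slope is greater than $-\theta$.
\end{proof}

\subsection{The maximum principle}

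The Yang--Mills flow is the equation $\partial_tA_t=-d_{A_t}^*F_{A_t}$. A solution consisting of $G$-connections is also a solution for the associated unitary connections.

\begin{theorem}[Donaldson \cite{Don}, Daskalopoulos \cite{Das}, R\aa de \cite{Rade}]\label{flow}
The Yang--Mills flow defines a continuous $\cG$-equivariant semiflow on $\cA$, whose trajectories are smooth and exist for all $t\ge0$. It preserves the isomorphism class of the associated holomorphic vector bundle. As $t\to\infty$, each trajectory converges in the Sobolev norm $L^2_1$ to a Yang--Mills connection $A_\infty$. The vector bundle of $A_\infty$ has the same Harder--Narasimhan slopes as that of $A_0$.
\end{theorem}

It is known that bounds on the slopes of a single bundle on a curve can be realized by pointwise bounds on the curvature of a suitable metric; compare \cite{CF}. The next lemma achieves this along the flow, which allows us to treat families.

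\begin{lemma}\label{maxprinciple}
Along a trajectory of the flow, $\sup_\Sigma\|{*F_{A_t}}\|$ is non-increasing, and its limit is at most $2\pi m(A_0)/\theta$.
\end{lemma}

\begin{proof}
Put $\Psi_t:=*F_{A_t}$. On a surface the flow equation gives
$$\partial_t\Psi_t=-d_{A_t}^*d_{A_t}\Psi_t .$$
Let $\psi$ be a smooth convex function on $\un$ which is invariant under conjugation, and let $\Delta:=d^*d$. In an orthonormal frame of $T\Sigma$,
$$(\partial_t+\Delta)\,\psi(\Psi_t)=-\sum_{k=1}^2D^2\psi(\Psi_t)(\nabla_k\Psi_t,\nabla_k\Psi_t)\le0 .$$
The maximum principle gives $\psi(\Psi_{t+s})\le e^{-s\Delta}\psi(\Psi_t)$ for $s\ge0$. Convolution with invariant bump functions shows that the operator norm is a uniform limit of such functions $\psi$. Hence
\begin{equation}\label{heat}
\|\Psi_{t+s}\|\le e^{-s\Delta}\|\Psi_t\|
\end{equation}
at every point. This proves the first assertion.

The section $\Psi_\infty:=*F_{A_\infty}$ is parallel. The eigenbundle of $i\Psi_\infty$ with eigenvalue $\lambda$ has constant central curvature, so it is semistable of slope $\lambda\theta/2\pi$. These numbers are therefore the Harder--Narasimhan slopes. By Theorem \ref{flow}, $\|\Psi_\infty\|$ is the constant $\ell:=2\pi m(A_0)/\theta$, and $\|\Psi_t\|\to\ell$ in $L^2$. If $K$ is the maximum of the heat kernel at time $1$, then \eqref{heat} gives
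$$\sup_\Sigma\|\Psi_{t+1}\|\le\ell+K\int_\Sigma\bigl|\,\|\Psi_t\|-\ell\,\bigr| .$$
The right hand side tends to $\ell$.
\end{proof}

\begin{corollary}\label{CtoA}
The set $\cA^\theta$ is open, and the inclusion $\ob\cC\to\ob{\cA^\theta}$ is a weak homotopy equivalence.
\end{corollary}

\begin{proof}
The flow preserves $m$. By Lemmas \ref{inclusions} and \ref{maxprinciple}, a connection lies in $\cA^\theta$ if and only if its trajectory enters $\cC$, and the trajectory then stays in $\cC$. Thus $\cA^\theta$ is open. Moreover, any compact subset of $\ob{\cA^\theta}$ is carried into $\ob\cC$ in finite time. So the flow deforms every map of pairs $(D^k,\partial D^k)\to(\ob{\cA^\theta},\ob\cC)$, through maps of pairs, to a map into $\ob\cC$.
\end{proof}

\subsection{The homotopy type of $Z_P$}

\begin{theorem}\label{main}
For every lattice, every choice of tolerances $\theta_f\in(0,\frac12]$ and every $G$-bundle $P$, the $G^V$-equivariant map
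$$\sigma:Z_P\to\cA^\theta/\cG_V$$
is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
Consider the inclusions
$$\ob\cC\xrightarrow{\ \iota\ }\ob\cB\xrightarrow{\ \iota'\ }\ob{\cA^\theta}.$$
By Theorem \ref{straighten}, we must show that $\iota'$ is a weak equivalence. By Corollary \ref{CtoA}, the composite $\iota'\iota$ is one. Hence $\iota$ is injective on $\pi_0$ and on all homotopy groups, and it suffices to prove that it is also surjective on them.

Let $C\subset Z_P$ be compact. There is an $\epsilon>0$ such that $(1+\epsilon)\|\xi_f\|<2\pi\theta_f$ on $C$ for every $f$. Since $f$ has area $\theta_f$, there is a profile $\beta$ with $*\beta_f\le(1+\epsilon)/\theta_f$. For this profile
\begin{equation}\label{spread}
\sigma_\beta(C)\subset\ob\cC .
\end{equation}

Taking $C$ to be a point, we see from Theorem \ref{straighten} that every path component of $\ob\cB$ contains a point of $\ob\cC$ of the form $x_0=\sigma_{\beta_0}(U_0)$. Thus $\iota$ is bijective on $\pi_0$, and it is enough to consider homotopy groups at such base points.

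The map $\sigma_{\beta_0}:Z_P\to\ob\cB$ is homotopic to $\sigma$, so it is a homotopy equivalence. Every element of $\pi_k(\ob\cB,x_0)$ is therefore represented by $\sigma_{\beta_0}\circ h$, for some $h:S^k\to Z_P$ sending the base point to $U_0$. Choose $\beta$ so that \eqref{spread} holds for $C=h(S^k)$. Linear interpolation from $\beta_0$ to $\beta$ deforms $\sigma_{\beta_0}\circ h$, within $\ob\cB$, to a map into $\ob\cC$. The curvature at the base point varies linearly and satisfies the bound defining $\cC$ at both ends. So the base point stays in $\ob\cC$, and the given element comes from $\pi_k(\ob\cC,x_0)$.
\end{proof}

\section{Homotopy groups and cohomology}\label{sectors}

\subsection{Comparison with the continuum}

A connection on $P$ defines a holomorphic $G_\CC$-bundle. Its Harder--Narasimhan type $\mu$ is a dominant rational coweight, which we regard as a Hermitian matrix in $i\g$. Semistability is preserved by representations which send the connected centre to scalars \cite{Ram}. Applied to the Levi factor, this shows that the eigenvalues of $\mu$ are the slopes of the associated vector bundle. Thus $m(A)=\|\mu\|$.

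\begin{theorem}[{Atiyah--Bott \cite[\S\S7, 10, 14]{AB}}]\label{strata}
The connections of a given type $\mu$ form a connected, locally closed, $\cG$-invariant complex submanifold $\cA_\mu\subset\cA$. Its complex codimension is
$$c(\mu)=\sum_{\alpha(\mu)>0}\bigl(\alpha(\mu)+g-1\bigr),$$
where $\alpha$ runs over the roots. Only finitely many strata have a given codimension. Exactly one is open, and it is dense. The strata can be numbered so that the union of the first $j$ is open for every $j$.
\end{theorem}

By a \emph{type} we always mean one which occurs on $P$. As usual, the statements about submanifolds refer to a Sobolev completion of $\cA$. This is harmless, because an open subset of the completion has the same weak homotopy type as its set of smooth points \cite{Pal}. The use of transversality in the next lemma follows \cite{DU,Ramras}.

\begin{lemma}\label{pairs}
Let $\cX\subsetneq\cY$ be non-empty open unions of strata, and let $c$ be the least complex codimension of a stratum in $\cY\setminus\cX$. Then $c\ge1$, and the inclusion $\ob\cX\to\ob\cY$ is $(2c-1)$-connected but not $2c$-connected.
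\end{lemma}

\begin{proof}
The dense stratum lies in $\cX$, so $c\ge1$. The projection $\cA\to\ob\cA$ is a principal $\cG_V$-bundle \cite{MV}. Hence $(\cY,\cX)$ and $(\ob\cY,\ob\cX)$ have the same relative homotopy groups, and we may work with the first pair.

Add the missing strata in order, obtaining open sets $\cX=\cX_0\subset\cX_1\subset\cdots$ with union $\cY$. Each difference $\cX_j\setminus\cX_{j-1}=\cA_{\mu_j}$ is a closed submanifold of $\cX_j$ of real codimension at least $2c$. By transversality each pair $(\cX_j,\cX_{j-1})$ is $(2c-1)$-connected, and hence so is $(\cY,\cX)$.

The Thom isomorphism gives
$$H_k(\cX_j,\cX_{j-1})\cong H_{k-2c(\mu_j)}(\cA_{\mu_j}).$$
Take the last $j$ with $c(\mu_j)=c$. Since $H_{2c-1}(\cX_{j-1},\cX)=0$, the group $H_{2c}(\cX_j,\cX)$ maps onto $H_{2c}(\cX_j,\cX_{j-1})\cong\ZZ$. The later strata have real codimension at least $2c+2$, so they do not affect $H_{2c}$. Thus $H_{2c}(\cY,\cX)\ne0$, and the pair is not $2c$-connected.
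\end{proof}

\begin{theorem}\label{range}
The space $Z_P$ is non-empty if and only if the type of the open stratum has norm less than $\theta$. In that case $Z_P$ is connected. Put
$$c:=\min\{c(\mu)\mid\|\mu\|\ge\theta\}.$$
Then $\sigma:Z_P\to\cA/\cG_V$ is $(2c-1)$-connected and is not $2c$-connected. If no type has $\|\mu\|\ge\theta$, then $\sigma$ is a weak equivalence.
\end{theorem}

\begin{proof}
The open set $\cA^\theta$ is the union of the strata with $\|\mu\|<\theta$. It is non-empty exactly when it contains the dense stratum. Now apply Theorem \ref{main}, and Lemma \ref{pairs} with $\cX=\cA^\theta$ and $\cY=\cA$. Since $\cA$ is connected and $c\ge1$, the space $Z_P$ is connected.
\end{proof}

All types on $P$ have the same central part $\mu_0$. There is a constant $\kappa>0$, depending only on $G\subset\Un$, such that $\max_\alpha\alpha(\mu)\ge\kappa\|\mu-\mu_0\|$. The terms of $c(\mu)$ are non-negative, since for $g=0$ the numbers $\alpha(\mu)$ are integers. Therefore
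$$c\ge\kappa(\theta-\|\mu_0\|)-1 .$$
For a fixed bundle and a fixed common tolerance, the lattice thus reproduces the homotopy groups of the continuum in a range proportional to the number of faces.

\begin{corollary}\label{groups}
If $Z_P$ is non-empty and $1\le k\le2c-2$, there is an exact sequence
$$1\to\pi_{k+1}(G)\to\pi_k(Z_P)\to\pi_k(G)^{2g+|V|-1}\to1 .$$
\end{corollary}

\begin{proof}
The space $\cA/\cG_V$ is weakly equivalent to a component of the space of based maps $\Sigma/V\to BG$; see \cite[\S2]{AB}. Up to homotopy, $\Sigma/V$ is a wedge of $2g+|V|-1$ circles with one $2$-cell attached along a product of $g$ commutators. The mapping space is therefore the homotopy fibre of the corresponding word map $G^{2g+|V|-1}\to G$. That map is zero on homotopy groups. Now use Theorem \ref{range}.
\end{proof}

\subsection{Unitary groups}\label{unitary}

In this subsection $G=\Un$ with $n\ge2$, and $g\ge1$. A type is then a sequence of pairs $(n_i,d_i)$ with sum $(n,d)$ and strictly decreasing slopes $\mu_i=d_i/n_i$. Every such sequence occurs, because semistable bundles exist in every rank and degree. We have
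\begin{equation}\label{codim}
c(\mu)=\sum_{i<j}n_in_j(\mu_i-\mu_j+g-1).
\end{equation}

\begin{theorem}\label{Un}
The components of $Z$ are the spaces $Z_d$ with $|d|<n\theta$. For $Z_d$, the number $c$ of Theorem \ref{range} is
$$c=\min_{1\le r<n}\bigl(n\lceil r\theta\rceil-r|d|+(g-1)r(n-r)\bigr).$$
\end{theorem}

\begin{proof}
The open stratum has the single slope $d/n$, which gives the first assertion.

Suppose that $|d|<n\theta$ and that $\mu_1\ge\theta$. Write $(r,e):=(n_1,d_1)$. Then $r<n$ and $e\ge\lceil r\theta\rceil$. All terms of \eqref{codim} are positive, and those with $i=1$ add up to
$$ne-rd+(g-1)r(n-r).$$
For given $r$, the minimum of $c(\mu)$ is therefore attained by the type $(r,e)$, $(n-r,d-e)$ with $e=\lceil r\theta\rceil$. This is indeed a type, since $e/r\ge\theta>d/n$. The types whose last slope is at most $-\theta$ are treated by passing to the dual bundle, which replaces $d$ by $-d$.
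\end{proof}

For $G=\SUn$ the types and their codimensions are those of $\Un$ with $d=0$, so $c\ge n\ge2$. Corollary \ref{groups} gives the following, with no assumption that the lattice is fine.

\begin{corollary}
On any lattice on a surface of genus at least one, the space of admissible $\SUn$ fields, $n\ge2$, is connected and simply connected, and its second homotopy group is $\ZZ$.
\end{corollary}

Return to $G=\Un$. Let $P_{r,e}(t)$ be the equivariant Poincar\'e series of the semistable stratum in rank $r$ and degree $e$. These series were computed recursively in \cite{AB}.

\begin{corollary}
The equivariant cohomology $H^*_{G^V}(Z_d;\ZZ)$ is torsion-free. Its Poincar\'e series is the finite sum
$$\sum_\mu t^{2c(\mu)}\prod_iP_{n_i,d_i}(t),$$
taken over the types of rank $n$ and degree $d$ whose slopes all lie in $(-\theta,\theta)$.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives $H^*_{G^V}(Z_d)\cong H^*_\cG(\cA^\theta)$. Atiyah and Bott \cite[\S\S7, 9, 13]{AB} show that $H^*_\cG(\cA_\mu;\ZZ)$ is torsion-free, with Poincar\'e series $\prod_iP_{n_i,d_i}(t)$. They also show that the equivariant Euler class of the normal bundle of $\cA_\mu$ is not a zero divisor. When the strata of $\cA^\theta$ are added one at a time, the Thom--Gysin sequences therefore break up into short exact sequences.
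\end{proof}

\section{Flat fields and commuting matrices}\label{flat}

We keep the assumptions $G=\Un$, $n\ge2$ and $g\ge1$, and we take $d=0$. Let $\Zflat\subset Z_0$ be the set of fields with $U_f=1$ for all $f$. Let $\Ass:=\{A\mid m(A)=0\}$ be the semistable stratum.

\subsection{Retraction onto the flat fields}

\begin{lemma}\label{gap}
The least positive value of $m$ on $\cA$ is $1/\lfloor n/2\rfloor$.
\end{lemma}

\begin{proof}
In an unstable type of degree zero, the blocks of positive slope have total degree at least $1$, and the blocks of negative slope have total degree at most $-1$. One of these two collections has total rank at most $\lfloor n/2\rfloor$. This gives the lower bound. It is attained by the type $(r,1),(n-r,-1)$ with $r=\lfloor n/2\rfloor$.
\end{proof}

The following lemma is known \cite{Das,Rade,Ramras}. We deduce it from Theorem \ref{main}.

\begin{lemma}\label{flatss}
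The map $\sigma:\Zflat\to\ob{\Ass}$ is a weak equivalence.
\end{lemma}

\begin{proof}
The function $\max_f\|U_f-1\|$ on $G^E$ is continuous and semialgebraic. Its sufficiently small sublevel sets therefore contain the zero set $\Zflat$ as a deformation retract \cite{Dur}. These sublevel sets are the spaces $Z$ for small equal tolerances. For such tolerances $Z=Z_0$, and $\cA^\theta=\Ass$ by Lemma \ref{gap}. Apply Theorem \ref{main}.
\end{proof}

\begin{theorem}\label{retract}
The space $\Zflat$ is a deformation retract of $Z_0$ if and only if $\theta\le1/\lfloor n/2\rfloor$.
\end{theorem}

\begin{proof}
The pair $(Z_0,\Zflat)$ is semialgebraic and $\Zflat$ is compact, so the pair can be triangulated. Hence $\Zflat$ is a deformation retract exactly when its inclusion is a weak equivalence. By Theorem \ref{main} and Lemma \ref{flatss}, this holds exactly when $\ob{\Ass}\to\ob{\cA^\theta}$ is a weak equivalence. By Lemma \ref{pairs}, that happens if and only if $\Ass=\cA^\theta$. Now use Lemma \ref{gap}.
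\end{proof}

\subsection{Almost commuting unitary matrices}

Let $\Sigma$ be the torus with one vertex, two edges and one face. For $\delta=2\sin(\pi\theta)\in(0,2]$, the space of admissible fields is
$$Z(\delta):=\{(X,Y)\in\Un\times\Un\mid\|XY-YX\|<\delta\}.$$
Up to sign, the degree is the winding number of \cite{Kaz,EL}. Theorem \ref{main} identifies $Z_d(\delta)$, up to weak equivalence, with the space of holomorphic structures of rank $n$ and degree $d$ on an elliptic curve whose slopes lie in $(-\theta,\theta)$, modulo based unitary gauge transformations. In particular the homotopy type can change only when $\theta$ passes a fraction with denominator at most $n$. For $n\le5$, Theorem \ref{retract} shows that all of $Z_0(2)$ deformation retracts onto the commuting pairs. For $n\ge6$ it does not.

According to \cite{GL,ELP}, for every $\epsilon>0$ there is a $\delta>0$, independent of $n$, such that each pair in $Z_0(\delta)$ is within $\epsilon$ of a commuting pair. We finish by showing that a continuous choice which fixes the commuting pairs forces $\delta=O(1/n)$.

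\begin{theorem}\label{nocont}
Let $n\ge6$ and $2\sin(\pi/\lfloor n/2\rfloor)<\delta\le2$. There is no continuous map $(X,Y)\mapsto(X',Y')$ from $Z_0(\delta)$ to the commuting pairs of unitary matrices which fixes every commuting pair and satisfies
$$\|X-X'\|<\tfrac12,\qquad\|Y-Y'\|<\tfrac12 .$$
\end{theorem}

\begin{proof}
Suppose that such a map exists. Put $X_s:=X\exp(s\log(X^{-1}X'))$ for $s\in[0,1]$, and define $Y_s$ in the same way. Since $X'$ and $Y'$ commute,
$$\|X_sY_s-Y_sX_s\|\le2\|X_s-X'\|+2\|Y_s-Y'\|<2 .$$
So the inclusion $Z_0(\delta)\to Z_0(2)$ is homotopic, relative to $\Zflat$, to a map into $\Zflat$. Compose this homotopy with $\sigma:Z_0(2)\to\ob\cA$. By Theorem \ref{main} and Lemma \ref{flatss}, we find that
\begin{equation}\label{zero}
\pi_{2n}(\cA^\theta,\Ass)\to\pi_{2n}(\cA,\Ass)
\end{equation}
is the zero map.

For $g=1$, the codimension \eqref{codim} is twice the area under the Harder--Narasimhan polygon. The polygon of an unstable type of degree zero has a vertex at height at least $1$. Its codimension is therefore at least $n$, with equality exactly for the types
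$$\nu_r:=\bigl((r,1),(n-r,-1)\bigr),\qquad1\le r<n .$$
The polygon can only rise under specialization \cite[\S7]{AB}. Hence the union $\cY$ of $\Ass$ and the strata $\cA_{\nu_r}$ is open, and each $\cA_{\nu_r}$ is closed in $\cY$. All other strata have real codimension at least $2n+2$. The Thom isomorphism gives
$$H_{2n}(\cA,\Ass)\cong H_{2n}(\cY,\Ass)\cong\ZZ^{n-1},$$
with a basis consisting of small discs normal to the strata $\cA_{\nu_r}$.

Take $r=\lfloor n/2\rfloor$. The hypothesis on $\delta$ says that $\theta>1/r$, so $\cA_{\nu_r}\subset\cA^\theta$. A small disc normal to $\cA_{\nu_r}$ then represents an element of $\pi_{2n}(\cA^\theta,\Ass)$ whose image in $H_{2n}(\cA,\Ass)$ is non-zero. This contradicts the vanishing of \eqref{zero}.
\end{proof}

\end{document}
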